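\documentclass[a4paper]{article}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\U}{\mathcal{U}}
\renewcommand{\Pr}[1]{\operatorname{\mathbf{Pr}}\left[#1\right]}
\newcommand{\Ex}[1]{\operatorname{\mathbf{E}}\left[#1\right]}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}{Definition}

\title{Balanced Allocation on Hypergraphs:\\ Greedy Nearly Matches the Offline Optimum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a balls-into-bins process with multiple choices, every ball is offered a random set of bins, and the greedy algorithm puts it in a least loaded one. When the bins in a set are correlated, the maximum load has been bounded one model at a time: for edges of a regular graph, for sets of size $\Omega(\log n)$, and for random walks on graphs of large girth.

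We prove a bound that allows arbitrary correlations and arbitrary set sizes. Suppose that $n$ balls draw their sets independently, and that a random member of each set is any given one of the $n$ bins with probability $\Oh(1/n)$. Then the expected maximum load of the greedy algorithm is at most
\[
(1+\epsilon)\Ex{\OPT}+\log_2\log n+\Oh_\epsilon(1),
\]
where $\OPT$ is the maximum load of the best assignment in hindsight. For no online algorithm can one take $\epsilon=0$, reduce the coefficient of $\log_2\log n$, or drop the condition on the marginals. As a consequence we determine the worst-case load for sets of every size, which extends Godfrey's theorem to sizes below $\log n$. Finally, for a fixed number $s$ of correlated choices with sufficient entropy, we show that the worst-case load is $\log\log n/\log(1+\sqrt{s-1})+\Oh(1)$.
\end{abstract}

\section{Introduction}

Throwing $n$ balls into $n$ bins at random leaves about $\log n/\log\log n$ balls in the fullest bin. If each ball instead inspects $d\ge2$ independent random bins and joins a least loaded one, this \emph{maximum load} drops to $\log\log n/\log d+\Oh(1)$ with high probability,\footnote{That is, with probability at least $1-n^{-c}$ for a constant $c>0$ and all large $n$. We write whp.} as Azar, Broder, Karlin and Upfal proved \cite{ABKU}. An offline algorithm, which sees all choices in advance, attains a constant load. So for two choices the price of deciding online is an additive $\log_2\log n$.

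In a network a job can only use servers close to it, so its choices are far from independent. Kenthapadi and Panigrahy \cite{KP} let each ball choose an edge of a regular graph. Godfrey \cite{God} let it choose an edge of a hypergraph, and proved that the load is constant if the edges have size $\Omega(\log n)$ and cover the bins evenly. Pourmiri \cite{Pou} treated one family of smaller edges, the non-backtracking walks of length $l$ in a $d$-regular graph of large girth. For $d=\omega(\log n)$ and $\omega(1)\le l\le4\sqrt{\log_dn}$ he proved the bounds $\Omega(\log_dn/l^2)$ and $\Oh(\log_dn\cdot\log\log n/l^2)$.

The question behind these works is which correlations destroy the power of choice. One obstacle is evident: many balls may happen to have all their choices inside one small set of bins. This is the source of the lower bound in \cite{Pou}, and it applies to offline algorithms as well. We show that, up to an additive $\log_2\log n$, there is essentially no other obstacle.

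\paragraph{Our Results.}
Let $V$ be a set of $n$ bins. Ball $t$, for $1\le t\le m$, comes with a nonempty random set $W_t\subseteq V$. The sets are independent, but they need not have the same size or the same distribution. The \emph{greedy algorithm} places ball $t$ in a least loaded bin of $W_t$, breaking ties uniformly at random. We write $m^*$ for its maximum load, and $\OPT$ for the least maximum load of any assignment that places each ball $t$ in $W_t$. Following \cite{God,BBFN,GMP}, we call the choices \emph{$\beta$-balanced} if
\begin{equation}\label{eq:bal}
\Ex{\frac{\mathbf 1\{v\in W_t\}}{|W_t|}}\le\frac\beta n\qquad\text{for all $t$ and all $v\in V$.}
\end{equation}
For example, random edges of a regular uniform hypergraph are $1$-balanced. So is every distribution that is invariant under a transitive group of permutations of $V$.

Fix $\beta\ge1$ and $\epsilon>0$. Suppose that the choices are $\beta$-balanced and that all sets have size at least $s\ge1$. Our main result (Theorem \ref{thm:main}) is that
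\begin{equation}\label{eq:main}
\OPT\le m^*\le(1+\epsilon)\,\OPT+\log_2\Bigl(1+\frac{\log n}{s}\Bigr)+C\Bigl\lceil\frac mn\Bigr\rceil+x
\end{equation}
with probability at least $1-(x+3)\e^{-x}$, for every $x\ge0$. The constant $C$ depends only on $\epsilon$ and $\beta$. We also prove the following, stated here for $m=n$.
\begin{itemize}
\item[I.] Whp $m^*\le(1+\epsilon)\,y/\log(\e+y)+\Oh(1)$, where $y=(\log n)/s$. A partition of the bins into blocks of size $s$ shows that this is asymptotically best possible (Corollary \ref{cor:app}).
\item[II.] For distributions with transitive symmetry, an explicit first-moment parameter determines $m^*$ up to a factor $1\pm\epsilon$ and an additive $\log_2\log n+\Oh(1)$ (Theorem \ref{thm:explicit}).
\item[III.] Suppose that all sets have a fixed size $s\ge2$ and that no set has probability above $n^{-1-\kappa}$, for a constant $\kappa\in(0,1)$. Then whp
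\[
m^*\le\frac{\log\log n}{\log(1+\sqrt{s-1})}+\Oh(1),
\]
and some distribution attains this bound (Theorem \ref{thm:fixed}).
\end{itemize}
The form of \eqref{eq:main} is forced, even for online algorithms that know the distribution. The term $\log_2\log n$ is needed for two independent choices \cite{ABKU}. In Appendix \ref{app:lower} we give balanced choices on which every online algorithm exceeds $\OPT$ by $\Omega(\log n/(\log\log n)^2)$, so $\epsilon$ cannot be $0$. We also show there that without \eqref{eq:bal} no online algorithm achieves $\Oh(\OPT+\log\log n)$.

\paragraph{Comparison with Related Works.}
For almost regular graphs of degree $\Delta$, Kenthapadi and Panigrahy \cite{KP} proved the bound $\log\log n+\Oh(\log n/\log(\Delta/\log^4n))+\Oh(1)$ and a nearly matching lower bound. This is the closest predecessor of \eqref{eq:main}. There the degree determines the order of the load, whereas for hypergraphs the load depends on how the edges overlap, so we compare with $\OPT$ directly.

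Godfrey's theorem \cite{God}, refined by Berenbrink et al.\ \cite{BBFN}, needs $s=\Omega(\log n)$. Pourmiri \cite{Pou} pointed out that their proofs, which rest on Chernoff bounds, are unlikely to extend to smaller sets. Result I covers all sizes. Greenhill, Mans and Pourmiri \cite{GMP} obtained the load $\log_d\log n+\Oh(1)$ for a constant fraction of $n$ balls. They assume that the $d$ choices are a random subset of an edge of size $\Omega(\log n)$, and that no pair of bins appears together too often. For the walks of \cite{Pou}, Corollary \ref{cor:app} turns the factor $\log\log n$ into an additive term. The specialized bounds of \cite{GMP,Pou} are still better than \eqref{eq:main} in the ranges where they are below $\log_2\log n$.

Against an adversary, the greedy algorithm is $\Theta(\log n)$-competitive \cite{ANR}. For arbitrary sets in random order, a factor $1+\epsilon$ is achievable with an additive loss logarithmic in $n$ \cite{Mol}. Recently Bansal, Prabhu, Singla and Sundaram \cite{BPSS} gave an $\Oh(\log\log n)$-competitive algorithm for random edges of any known graph, and showed that the greedy algorithm fails on mildly irregular graphs. Their guarantee needs no balance, but it is multiplicative and concerns two choices. Ours needs balance, but it is additive, allows any number of choices, and uses no knowledge of the distribution.

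\paragraph{Techniques.}
We use a witness argument, as in \cite{Voc,KP,Pou}. It has three new parts.

First, we show that any given set $T$ of bins reaches load $k$ with probability at most $\e^{-(k-\Oh(1))|T|}$ when $m=n$. In \cite{Pou} an estimate of this kind comes from a uniformity property that depends on the structure of the graph. We instead order each set $W_t$ at random and charge a ball to its first choice rather than to its destination, much as one bounds the length of a run in linear probing. The resulting count is independent of the sizes of the sets.

Second, we descend from a full bin one height at a time, as in the worst-case analysis of \cite{ANR}. At each height the set of discovered bins either grows, or it confines many further balls. We show that growth by a factor $g$ comes with a \emph{score} of about $1-\log_2g$ or more, where a ball confined to a set $U$ scores $1/|U|$. Growth can therefore account for only $\log_2\log n$ heights.

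Third, we show that a total score of $\rho$, collected in many different sets, is not much more likely than $\rho|U|$ balls in a single set $U$. The latter event forces $\OPT\ge\rho$. This step makes the loss additive. Applying the worst-case competitive ratio to small components, as in \cite{BPSS}, would give a multiplicative loss.

\paragraph{Discussion and Open Problems.}
Pourmiri \cite{Pou} asked what happens if a ball performs several short walks instead of one long walk. On a vertex-transitive graph of any girth, result II applies to this and to every other symmetric sampling rule. It leaves only the task of estimating how often a sample stays inside a small set.

Two questions remain. For $m\gg n$ our bound is $\Oh(\OPT)+\log_2\log n$, which says little about the gap $m^*-m/n$. Under which expansion conditions is this gap comparable to the offline gap? Also, \eqref{eq:main} does not locate $m^*$ when $\OPT=o(\log\log n)$, and it would be interesting to characterize the distributions with constant maximum load.

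\paragraph{Outline.}
Section \ref{sec:pre} defines witnesses and bounds their probability. Section \ref{sec:wit} constructs a witness from a full bin. Section \ref{sec:main} proves the main theorem and results I and II. Appendices \ref{app:pre}--\ref{app:off} contain the proofs of the lemmas, Appendix \ref{app:fixed} proves result III, and Appendix \ref{app:lower} gives the lower bounds.

\section{Notations, Definitions and Preliminaries}\label{sec:pre}

Logarithms without a base are natural. We fix constants $\beta\ge1$ and $\delta\in(0,1/2]$, and take $n$ large in terms of them. Except in Appendix \ref{app:lower}, the choices are $\beta$-balanced and have size at least $s$. Put
\[
\lambda:=\beta\lceil m/n\rceil,\qquad \Lambda:=\log_2\bigl(1+(\log n)/s\bigr),\qquad M:=3\cdot2^{\lceil24/\delta\rceil}.
\]
We list each set $W_t$ in an independent uniformly random order $W_t(1),W_t(2),\ldots$, and place the ball in the first least loaded bin of the list. This implements random tie-breaking. Condition \eqref{eq:bal} gives
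\begin{equation}\label{eq:pos}
\Pr{W_t(j)=v}\le\beta/n\qquad\text{for all $t$, $j$ and $v$,}
\end{equation}
where the event is false if $j>|W_t|$. The $i$-th ball placed in a bin has \emph{height} $i$. When a ball is placed at height $i$, every bin in its set has load at least $i-1$, and the bins before its destination have load at least $i$.

\begin{lem}\label{lem:mono}
Fix the lists. Deleting balls from the input does not increase any final load. If only balls of height greater than $k$ are deleted, then every bin that had final load at least $k$ still does.
\end{lem}

We use two standard facts.
\begin{itemize}
\item[(F1)] (Reimer \cite{Rei}) In a finite product probability space, let $A\square B$ be the event that there are two disjoint sets of coordinates whose values force $A$ and $B$, respectively. Then $\Pr{A\square B}\le\Pr A\Pr B$.
\item[(F2)] (Negative association \cite{DR}) Let each ball independently belong to at most one of several classes, with arbitrary probabilities, and let $N_j$ be the size of class $j$. Then
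\[
\Pr{N_j<a_j\text{ for all }j}\le\prod_j\Pr{N_j<a_j}\le\exp\Bigl(-\sum_j\Pr{N_j\ge a_j}\Bigr).
\]
\end{itemize}

Call $U\subseteq V$ \emph{small} if $1\le|U|\le\log n$. For $\rho\ge\lambda$ define
\[
\mu(U):=\sum_{t=1}^m\Pr{W_t\subseteq U},\qquad p_\rho(U):=\Bigl(\frac{\mu(U)}{\rho|U|}\Bigr)^{\rho|U|}.
\]
Roughly, $p_\rho(U)$ is the probability that $\rho|U|$ balls are confined to $U$. By \eqref{eq:pos} with $j=1$, we have $\Pr{W_t\subseteq U}\le\beta|U|/n$ and $\mu(U)\le\lambda|U|$. Hence
\begin{equation}\label{eq:pow}
p_{a\rho}(U)\le p_\rho(U)^a\le1\qquad\text{for all }a\ge1.
\end{equation}

\begin{defi}[Cover]
A \emph{$\rho$-cover} is a function $q:V\to(0,1]$ with $p_\rho(U)\le\max_{v\in U}q(v)$ for every small set $U$. Its \emph{mass} is $\|q\|:=\sum_vq(v)$.
\end{defi}

\begin{defi}[Score]
A family $\U$ of nonempty sets is \emph{sparse} if for each $j\ge0$ it has at most $M$ members with size in $[2^j,2^{j+1})$. Let $g_\U(W):=\max\{1/|U|:W\subseteq U\in\U\}$, where $\max\emptyset=0$. The \emph{score} of a set $B$ of balls in $T\subseteq V$ is the maximum of $\sum_{t\in B}g_\U(W_t)$ over all sparse families $\U$ of subsets of $T$.
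\end{defi}

\begin{defi}[Witness]
A \emph{$k$-loaded witness} is a triple $(T,B_1,B_2)$ such that:
\begin{itemize}
\item[1)] $T\subseteq V$ is nonempty, and every bin of $T$ has final load at least $k$;
\item[2)] $B_1$ and $B_2$ are disjoint sets of balls of height greater than $k$;
\item[3)] the sets $W_t$, $t\in B_1$, form a connected hypergraph with vertex set $T$.
\end{itemize}
Its \emph{size} is $|T|$, and its \emph{score} is the score of $B_2$ in $T$.
\end{defi}

\subsection{Appearance Probability of a $k$-Loaded Witness}

The next two lemmas, and Lemma \ref{lem:mono}, are proved in Appendix \ref{app:pre}.

\begin{lem}[Key Lemma]\label{lem:key}
There is an absolute constant $c_0$ such that, for every $T\subseteq V$ and every integer $k$,
\[
\Pr{\text{every bin of $T$ has final load at least $k$}}\le\exp\bigl(-(k-c_0\lambda)|T|\bigr).
\]
\end{lem}

\begin{lem}\label{lem:prob}
Let $\rho\ge\lambda$ and $x\ge0$, let $q$ be a $\rho$-cover, and put
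\begin{equation}\label{eq:k}
k:=\bigl\lceil c_0\lambda+\log(48\lambda)+14M\lambda^\delta\rho^{1-\delta}+3+x\bigr\rceil.
\end{equation}
With probability at least $1-\e^{-x}(\|q\|+1/n)$, every $k$-loaded witness has size at most $\log n$ and score less than $\rho/(1-\delta)$.
\end{lem}

\section{Witness Graph}\label{sec:wit}

This section is deterministic. We show that a full bin yields a witness that is large or has a large score. We maintain a set $S$ of \emph{discovered} bins and two sets of balls $B_1,B_2$, and apply the following procedure repeatedly.

\paragraph{Expand.}
Suppose that every bin of $S$ has final load at least $i$. The procedure ${\sf Expand}(i)$ first forms the set $L$ of the $|S|$ balls at height $i$ in these bins. It then performs three steps.
\begin{itemize}
\item[(E1)] While some $t\in L$ has $|W_t\setminus S|\ge3$, move $t$ from $L$ to $B_1$ and add $W_t$ to $S$.
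\item[(E2)] While some $t\in L$ has $|W_t\setminus S|\ge1$, do the same.
\item[(E3)] Move the remaining balls of $L$ to $B_2$.
\end{itemize}
Afterwards every bin of $S$ has final load at least $i-1$. We separate (E1) from (E2) in order to obtain the exact coefficient of $\log_2\log n$.

\subsection{Construction of Witness Graph}

Let $k,h\ge0$ be integers, and suppose that some ball $t_0$ has height $k+h+1$. Start with $S=W_{t_0}$, $B_1=\{t_0\}$ and $B_2=\emptyset$. Run ${\sf Expand}(i)$ for $i=k+h,k+h-1,\ldots,k+1$, and let $T$ be the final set $S$. Each ball moved to $B_1$ lies in a bin discovered earlier, so the hypergraph stays connected. Hence $(T,B_1,B_2)$ is a $k$-loaded witness.

\begin{lem}\label{lem:wit}
This witness has score at least
\[
\frac{h-\log_2(|T|/s)-6/\delta}{1+\delta}.
\]
\end{lem}
The proof is in Appendix \ref{app:wit}.

\section{Balanced Allocation on Hypergraphs}\label{sec:main}

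In this section $\epsilon\in(0,1)$, and $C$ denotes a constant that depends only on $\epsilon$ and $\beta$. Taking $n$ large loses nothing in the upper bounds, since $m^*\le m\le n\lambda$. We first combine the two preceding sections.

\begin{prop}\label{prop:cover}
If $\rho\ge\lambda$ and $q$ is a $\rho$-cover, then for every $x\ge0$,
\[
\Pr{m^*>(1+\epsilon)\rho+\Lambda+C\lambda+x}\le\e^{-x}(\|q\|+1/n).
\]
\end{prop}
\begin{proof}
Choose $\delta$ with $\frac{1+\delta}{1-\delta}+\delta\le1+\epsilon$. Define $k$ by \eqref{eq:k}, and let
\[
h:=\Bigl\lceil\frac{1+\delta}{1-\delta}\,\rho+\Lambda+\frac6\delta\Bigr\rceil.
\]
If $m^*>k+h$, then by Lemma \ref{lem:wit} there is a $k$-loaded witness that has size greater than $\log n$ or score at least $\rho/(1-\delta)$. By Lemma \ref{lem:prob} this has probability at most $\e^{-x}(\|q\|+1/n)$. The weighted AM--GM inequality gives $14M\lambda^\delta\rho^{1-\delta}\le\delta\rho+\Oh_\delta(\lambda)$. Thus $k+h\le(1+\epsilon)\rho+\Lambda+C\lambda+x$.
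\end{proof}

The next lemma, proved in Appendix \ref{app:off}, produces a cover from the offline optimum. Let $\pi_r(U)$ be the probability that at least $r|U|$ balls satisfy $W_t\subseteq U$.

\begin{lem}\label{lem:off}
Let $r\ge8^{1/\delta}\lambda$ be an integer.
\begin{itemize}
\item[(i)] Every small set $U$ satisfies $p_{(1+\delta)r}(U)\le\max\{1/n,\ \pi_r(U)/|U|\}$.
\item[(ii)] For disjoint nonempty sets $U_1,U_2,\ldots$, we have $\Pr{\OPT<r}\le\exp(-\sum_j\pi_r(U_j))$.
\item[(iii)] If $\Pr{\OPT<r}\ge\e^{-x}$, then there is a $(1+\delta)r$-cover of mass at most $1+x$.
\end{itemize}
\end{lem}

\begin{thm}[Main Theorem]\label{thm:main}
For all $\epsilon\in(0,1)$ and $\beta\ge1$ there is a constant $C$ with the following property. Let $W_1,\ldots,W_m$ be independent $\beta$-balanced subsets of $n$ bins, each of size at least $s$. Then for every $x\ge0$,
\[
\Pr{m^*>(1+\epsilon)\OPT+\log_2\Bigl(1+\frac{\log n}s\Bigr)+C\Bigl\lceil\frac mn\Bigr\rceil+x}\le(x+3)\e^{-x}.
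\]
In particular, $\Ex{m^*}\le(1+\epsilon)\Ex\OPT+\log_2(1+(\log n)/s)+C\lceil m/n\rceil+4$.
\end{thm}
\begin{proof}
Let $\delta=\epsilon/3$. Let $r_0$ be the least integer with $\Pr{\OPT\le r_0}\ge\e^{-x}$, and put $r:=r_0+\lceil8^{1/\delta}\lambda\rceil$. Then $\Pr{\OPT<r}\ge\e^{-x}$, so Lemma \ref{lem:off}(iii) gives a $(1+\delta)r$-cover of mass at most $1+x$. Apply Proposition \ref{prop:cover} with $\epsilon/3$ in place of $\epsilon$. Since $(1+\epsilon/3)^2\le1+\epsilon$, we get
\[
m^*\le(1+\epsilon)r_0+\Lambda+C\lceil m/n\rceil+x
\]
except with probability $(x+2)\e^{-x}$. By the choice of $r_0$, we have $\Pr{\OPT<r_0}<\e^{-x}$. This proves the tail bound. Integrating it over $x$ bounds the expectation.
\end{proof}

For applications it is convenient to have an explicit parameter. Define
\[
\rho^*:=\min\{\rho\ge\lambda:\ p_\rho(U)\le1/n\text{ for every small set }U\}.
\]

\begin{thm}\label{thm:explicit}
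Whp $m^*\le(1+\epsilon)\rho^*+\Lambda+C\lambda$. If a transitive group of permutations of $V$ preserves the distribution of every $W_t$, then also whp $m^*\ge\OPT\ge(1-\epsilon)\rho^*-C\lambda$.
\end{thm}
\begin{proof}
Let $\delta=\epsilon/3$. By \eqref{eq:pow}, the constant function $n^{-1-\delta}$ is a $(1+\delta)\rho^*$-cover. The upper bound follows from Proposition \ref{prop:cover} with $\epsilon/3$ and $x=0$.

For the lower bound let $r:=\lfloor\rho^*/(1+\delta)^2\rfloor$. We may assume that $r\ge8^{1/\delta}\lambda$, as otherwise the claim is trivial for large $C$. Then $\rho^*>\lambda$, so some small $U$ has $p_{\rho^*}(U)=1/n$. By \eqref{eq:pow}, $p_{(1+\delta)r}(U)\ge n^{-1/(1+\delta)}$. Lemma \ref{lem:off}(i) now gives $\pi_r(U)\ge n^{-1/(1+\delta)}$.

The image of $U$ under a random element of the group meets a given set $F$ with probability at most $|U||F|/n$. So a maximal family of disjoint images has at least $n/|U|^2$ members. By Lemma \ref{lem:off}(ii), $\Pr{\OPT<r}\le\exp(-n^{\delta/(1+\delta)}/\log^2n)$.
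\end{proof}

\begin{cor}\label{cor:app}
Let $m=n$.
\begin{itemize}
\item[I.] Put $y=(\log n)/s$. Whp $m^*\le(1+\epsilon)y/\log(\e+y)+C$. If each ball picks a uniform block of a fixed partition into blocks of size $s$, then whp $\OPT\ge(1-\epsilon)y/\log(\e+y)-C$.
\item[II.] Let $W_t$ be the vertex set of a non-backtracking random walk of length $l=\omega(1)$, started at a uniform vertex of a $d$-regular graph with $d\ge3$ and girth greater than $2l$. Whp
\[
m^*\le(1+\epsilon)\frac{\log_{d-1}n}{l^2}+\log_2\log n+C.
\]
\end{itemize}
\end{cor}
\begin{proof}
In both parts we estimate $\rho^*$ and apply Theorem \ref{thm:explicit} with a smaller $\epsilon$.

I. If $\mu(U)>0$ then $|U|\ge s$, so $p_\rho(U)\le(\beta/\rho)^{\rho s}$. Hence $\rho^*$ is at most the solution $\rho>\beta$ of $\rho\log(\rho/\beta)=y$. This solution is bounded when $y$ is bounded, and it is $(1+o(1))y/\log y$ as $y\to\infty$. Also $\Lambda=o(y/\log y)$ as $y\to\infty$. For a block $U$ we have $p_\rho(U)=\rho^{-\rho s}$, so $\rho^*\log\rho^*\ge y$ when $y\ge1$. For $y<1$ the lower bound is trivial.

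II. The walk has $l+1$ distinct vertices, each of them uniform, so $\beta=1$. Put $D=(d-1)^l$. There are at least $nD$ walks, and each is determined by its endpoints. So a set $U$ of size $K$ has $\mu(U)\le\min\{K,K^2/D\}$, and $\mu(U)=0$ unless $K\ge l+1$. The function $K\max\{1,\log(\e D/K)\}$ is nondecreasing in $K$. For $\rho\ge\e$ and $K\ge l+1$ we therefore get
\[
\log\frac1{p_\rho(U)}\ge\rho K\max\Bigl\{1,\log\frac{\e D}K\Bigr\}\ge(1-o(1))\,\rho\,l^2\log(d-1).
\]
Thus $\rho^*\le(1+o(1))\log_{d-1}n/l^2+\e$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABKU} Y. Azar, A. Z. Broder, A. R. Karlin and E. Upfal. Balanced allocations. \emph{SIAM J. Comput.} 29 (1999), 180--200.
\bibitem{ANR} Y. Azar, J. Naor and R. Rom. The competitiveness of on-line assignments. \emph{J. Algorithms} 18 (1995), 221--237.
\bibitem{BPSS} N. Bansal, M. Prabhu, S. Singla and S. M. Sundaram. Online graph balancing and the power of two choices. arXiv:2604.04159, 2026.
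\bibitem{BBFN} P. Berenbrink, A. Brinkmann, T. Friedetzky and L. Nagel. Balls into bins with related random choices. In \emph{Proc. SPAA} 2010, 100--105.
\bibitem{DR} D. Dubhashi and D. Ranjan. Balls and bins: a study in negative dependence. \emph{Random Structures Algorithms} 13 (1998), 99--124.
\bibitem{God} P. B. Godfrey. Balls and bins with structure: balanced allocations on hypergraphs. In \emph{Proc. SODA} 2008.
\bibitem{GMP} C. Greenhill, B. Mans and A. Pourmiri. Balanced allocation on hypergraphs. \emph{J. Comput. System Sci.} 138 (2023), 103459.
\bibitem{KP} K. Kenthapadi and R. Panigrahy. Balanced allocation on graphs. In \emph{Proc. SODA} 2006.
\bibitem{McD} C. McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics} 1989, 148--188.
\bibitem{Mol} M. Molinaro. Online and random-order load balancing simultaneously. In \emph{Proc. SODA} 2017.
\bibitem{Pou} A. Pourmiri. Balanced allocation on graphs: a random walk approach. arXiv:1407.2575.
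\bibitem{Rei} D. Reimer. Proof of the van den Berg--Kesten conjecture. \emph{Combin. Probab. Comput.} 9 (2000), 27--32.
\bibitem{Voc} B. V\"ocking. How asymmetry helps load balancing. \emph{J. ACM} 50 (2003), 568--589.
\end{thebibliography}

\appendix

\section{Omitted Proofs of Section \ref{sec:pre}}\label{app:pre}

\begin{proof}[Proof of Lemma \ref{lem:mono}]
The first claim is the monotone coupling used in \cite{Pou}. Offer the same list to two load vectors $X\le X'$, and let $v$ be the bin chosen in $X$. If $X_v<X'_v$, the inequality survives. If $X_v=X'_v$, then $v$ is also the first least loaded bin of the list in $X'$, and again it survives. Offering a list only to $X'$ also preserves the inequality.

For the second claim, consider the truncated loads $\min\{X_v,k\}$. A ball of height greater than $k$ does not change them. A ball of height at most $k$ has the same least loaded bins for the truncated loads as for the true ones. So the run on the balls of height at most $k$ produces exactly the truncated loads. Now apply the first claim.
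\end{proof}

Both remaining proofs rest on a counting lemma. Its point is that the bound does not depend on the lengths of the lists.

Let $H$ be a graph of maximum degree at most $2$ on a countable set $X$. Let $Y_1,\ldots,Y_m$ be independent random finite lists of distinct elements of $X$ such that
\[
\sum_t\Pr{Y_t(j)=z}\le\eta\qquad\text{for all $j$ and all $z\in X$.}
\]
Let $A\subseteq Z\subseteq X$ be finite and nonempty. A set $B$ of balls \emph{connects $Z$ to $A$} if there are initial segments $f_t\subseteq Z$ of the lists $Y_t$, $t\in B$, such that every component of the hypergraph on $Z$ formed by the $f_t$ and the edges of $H[Z]$ meets $A$.

A \emph{certificate} $\sigma$ consists of a set $Z_\sigma\subseteq X$, a set $I_\sigma$ of balls, and a list $y_t$ for each $t\in I_\sigma$. It \emph{occurs} if $Y_t=y_t$ for all $t\in I_\sigma$.

\begin{lem}\label{lem:count}
For each $A$ and $N$ there is a family $\mathcal C(A,N)$ of certificates, all with $A\subseteq Z_\sigma$, $|Z_\sigma|=N$ and $|I_\sigma|\le N$, such that:
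\begin{itemize}
\item[(i)] whenever $B$ connects a set $Z$ of size $N$ to $A$, some $\sigma\in\mathcal C(A,N)$ with $Z_\sigma=Z$ and $I_\sigma\subseteq B$ occurs;
\item[(ii)] $\sum_{\sigma\in\mathcal C(A,N)}\eta^{-|I_\sigma|}\Pr{\sigma\text{ occurs}}\le48^N$.
\end{itemize}
\end{lem}
\begin{proof}
Fix an order on $X$. Given $Z$, $B$ and the segments $f_t$, we explore $Z$ with a queue that initially holds $A$, in order. Call an element \emph{old} once it has entered the queue, and \emph{new} before that. When $z$ reaches the front, do the following and then remove it.
\begin{itemize}
\item Append the new $H$-neighbors of $z$ that lie in $Z$, in order.
\item While some $f_t$ has a new entry and has $z$ as its \emph{first old entry}, select the least such $t$. Note the position $j$ of $z$ in $f_t$ and the number $b\ge1$ of new entries of $f_t$, and append these entries.
\end{itemize}
The entries before $z$ are new, so $j\le b+1$. No ball is selected twice, and at most $N$ are selected.

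All of $Z$ becomes old. Otherwise, at the end, some edge of $H[Z]$ or some $f_t$ has both an old and a new element. The first case is clearly impossible. In the second, let $z$ be the first old entry of $f_t$ at the end. It was also the first old entry while $z$ was at the front, so $t$ would have been selected.

The selected balls, their full lists and $Z$ form a certificate. Let $\mathcal C(A,N)$ consist of all certificates that can arise in this way. Then (i) holds.

The \emph{record} of an exploration states, for each of the $N$ queue positions, which of the at most two neighbors were appended and which sequence of pairs $(j,b)$ was noted. The numbers $b$ sum to at most $N$, and $\sum_{b\ge1}(b+1)6^{-b}<1/2$. So the number of records is at most
\[
6^N\Bigl(4\sum_{a\ge0}\Bigl(\sum_{b\ge1}(b+1)6^{-b}\Bigr)^a\Bigr)^N\le48^N.
\]
Fix a record with $a$ selections. The elements appended at a selection are the first $b$ new entries of $y_t$. So the record and the earlier pairs $(t,y_t)$ determine the queue, and hence the element $z$ at the next selection. The next pair must satisfy $y_t(j)=z$, and the probabilities $\Pr{Y_t=y_t}$ of all such pairs sum to at most $\eta$. The record and all the pairs also determine $Z_\sigma$. By independence, the certificates with this record have total probability at most $\eta^a$. This proves (ii).
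\end{proof}

\subsection{Proof of the Key Lemma}

\begin{proof}
Put $\eta:=1/(96\e^2)$ and $c_0:=3/\eta$. Divide the balls into consecutive phases $1,\ldots,R$ of $\lfloor\eta n/\beta\rfloor$ balls each, the last possibly shorter. Then $R\le c_0\lambda$. We may assume that $k>R$ and $T\ne\emptyset$.

Let $\phi(t)$ be the phase of ball $t$. We use Lemma \ref{lem:count} with $X=V\times\{1,2,\ldots\}$, with $H$ joining $(v,i)$ to $(v,i+1)$, and with $Y_t(j)=(W_t(j),\phi(t))$. Its hypothesis holds by \eqref{eq:pos}.

The \emph{cell} of the ball at height $i$ in bin $v$ is $(v,i)$. Call a ball \emph{early} if its height is at least its phase, and let $Z_0$ be the set of cells of early balls. Consider an early ball $t$ with cell $(v,i)$, where $v=W_t(j)$. Let $f_t$ consist of the first $j$ entries of $Y_t$. We make two observations.
\begin{itemize}
\item We have $f_t\subseteq Z_0$. Indeed, after step $t$ each of the bins $W_t(1),\ldots,W_t(j)$ has load at least $i\ge\phi(t)$. So its ball at height $\phi(t)$ has phase at most $\phi(t)$.
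\item We have $(v,i')\in Z_0$ for $\phi(t)\le i'\le i$, because the ball in that cell has phase at most $\phi(t)$.
\end{itemize}
Form the hypergraph on $Z_0$ whose edges are those of $H[Z_0]$ and the segments $f_t$ of the early balls. By the observations, the cell of an early ball $t$ lies in the same component as its first entry $Y_t(1)$.

Suppose that every bin of $T$ has final load at least $k$. Then $A:=T\times\{R+1,\ldots,k\}$ is contained in $Z_0$. Let $Z$ be the union of the components that meet $A$, and let $N=|Z|$. The $N$ early balls with cells in $Z$ connect $Z$ to $A$, and all of them have $Y_t(1)\in Z$. So some $\sigma\in\mathcal C(A,N)$ occurs, and at least $N-|I_\sigma|$ balls outside $I_\sigma$ have their first entry in $Z_\sigma$.

For fixed $\sigma$ these two events are independent. Since $\sum_t\Pr{Y_t(1)\in Z_\sigma}\le\eta N$, the second has probability at most
\[
\frac{(\eta N)^{N-|I_\sigma|}}{(N-|I_\sigma|)!}\le\eta^{N-|I_\sigma|}\e^N.
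\]
By Lemma \ref{lem:count}(ii), the probability in the statement is at most
\[
\sum_{N\ge|A|}(48\e\eta)^N=\sum_{N\ge|A|}(2\e)^{-N}\le\e^{-|A|}=\e^{-(k-R)|T|}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lem:prob}}

We first bound the score in a fixed set.

\begin{lem}\label{lem:score}
Let $q$ be a $\rho$-cover, let $T$ be a small set of size $K$, and put $q_T:=\max_{v\in T}q(v)$. The set of all balls has score at least $\rho/(1-\delta)$ in $T$ with probability at most $q_T\exp(14MK\lambda^\delta\rho^{1-\delta})$.
\end{lem}
\begin{proof}
For $1\le b\le K$, the set $T$ has at most $(\e K/b)^b\le\e^{2\sqrt{Kb}}$ subsets of size at most $b$, including the empty set. Hence the number of sparse families of subsets of $T$ is at most
\[
\exp\Bigl(2M\sum_{j:\,2^j\le K}\sqrt{K2^{j+1}}\Bigr)\le\e^{10MK}.
\]
Fix such a family $\U$, and note that $\sum_{U\in\U}|U|\le4MK$. Put $\theta:=(1-\delta)\log(1/q_T)/\rho\ge0$. For $U\in\U$, the ratio $\mu(U)/(\rho|U|)$ is at most $q_T^{1/(\rho|U|)}$, and also at most $\lambda/\rho$. Taking the geometric mean with weights $1-\delta$ and $\delta$ gives
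\[
\mu(U)\,\e^{\theta/|U|}\le|U|\lambda^\delta\rho^{1-\delta}.
\]
By independence,
\[
\Ex{\exp\Bigl(\theta\sum_tg_\U(W_t)\Bigr)}\le\prod_t\Bigl(1+\sum_{U\in\U}\Pr{W_t\subseteq U}\e^{\theta/|U|}\Bigr)\le\exp\bigl(4MK\lambda^\delta\rho^{1-\delta}\bigr).
\]
We have $\e^{-\theta\rho/(1-\delta)}=q_T$ and $\lambda^\delta\rho^{1-\delta}\ge1$. Markov's inequality and a union bound over $\U$ finish the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:prob}]
We use Lemma \ref{lem:count} with $X=V$, the empty graph $H$, $Y_t=W_t$ and $\eta=\lambda\ge1$. For each bin $v$, the certificates in $\mathcal C(\{v\},K)$ have total probability at most $(48\lambda)^K$.

For a certificate $\sigma$, define two events that depend only on the balls outside $I_\sigma$. The event $D_\sigma$ says that these balls have score at least $\rho/(1-\delta)$ in $Z_\sigma$. The event $E_\sigma$ says that the greedy algorithm, run on these balls alone, gives load at least $k$ to every bin of $Z_\sigma$. Lemmas \ref{lem:mono} and \ref{lem:key} bound $\Pr{E_\sigma}$, and Lemma \ref{lem:score} bounds $\Pr{D_\sigma}$ when $Z_\sigma$ is small.

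Let $(T,B_1,B_2)$ be a $k$-loaded witness of size $K$, and let $v$ maximize $q$ on $T$. Since $B_1$ connects $T$ to $\{v\}$, some $\sigma\in\mathcal C(\{v\},K)$ with $Z_\sigma=T$ and $I_\sigma\subseteq B_1$ occurs. By Lemma \ref{lem:mono}, the lists of the balls of height at most $k$ force $E_\sigma$, whatever the other lists are. If the score is at least $\rho/(1-\delta)$, then the lists of the balls in $B_2$ force $D_\sigma$. These two sets of balls are disjoint from each other and from $I_\sigma$, so in that case $D_\sigma\square E_\sigma$ holds.

By independence, (F1) and \eqref{eq:k}, a witness of size at most $\log n$ and score at least $\rho/(1-\delta)$ exists with probability at most
\[
\sum_v\sum_{K\ge1}(48\lambda)^K\,q(v)\,\e^{14MK\lambda^\delta\rho^{1-\delta}}\,\e^{-(k-c_0\lambda)K}\le\|q\|\sum_{K\ge1}\e^{-(3+x)K}\le\e^{-x}\|q\|.
\]
Using $E_\sigma$ alone, a witness of size greater than $\log n$ exists with probability at most
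\[
n\sum_{K>\log n}\e^{-(3+x)K}\le\e^{-x}/n.\qedhere
\]
\end{proof}

\section{Proof of Lemma \ref{lem:wit}}\label{app:wit}

\begin{proof}
List the bins of $T$ in order of discovery, and let $T_a$ be the set of the first $a$. For each $j\ge0$ with $2^j\le|T|$, cut the first $\min\{2^{j+2},|T|\}$ bins into consecutive blocks of length $b_j:=\max\{1,\lfloor\delta2^j/3\rfloor\}$, the last possibly shorter. Let $\U_j$ consist of all unions of these blocks that have at least $2^j$ elements. There are at most $\lceil24/\delta\rceil$ blocks, and the members of $\U_j$ have sizes in $[2^j,2^{j+2}]$. Hence $\U:=\bigcup_j\U_j$ is sparse.

Consider one call of {\sf Expand}. Let $|S|$ be $K$ at its start, $a=(1+y)K$ after (E1), and $(1+x)K$ at its end, so that $0\le y\le x$. Let $G$ be the sum of $g_\U(W_t)$ over the balls that it moves to $B_2$. Say that the call is \emph{exceptional} if $x>0$ and $K<6/\delta$. There are at most $6/\delta$ exceptional calls. We claim that every other call satisfies
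\begin{equation}\label{eq:round}
(1+\delta)\,G\ge1-\log_2(1+x).
\end{equation}

This is trivial for $x\ge1$, so let $x<1$. Step (E1) uses at most $yK/3$ balls, and (E2) uses at most $(x-y)K$. So at least $(1-x+2y/3)K$ balls go to $B_2$.

Choose $j$ with $2^j\le a<2^{j+1}$. Each of these balls has at most two bins outside $T_a$, and they are among the first $2K<2^{j+2}$ bins. The union $U$ of the blocks of the $j$-th partition that meet $T_a\cup W_t$ therefore belongs to $\U_j$. If $x=0$, then $|U|\le a+b_j-1$. If $x>0$, then $a\ge6/\delta$, so $b_j\le\delta2^j/3$ and $|U|\le a+3b_j$. In both cases $|U|\le(1+\delta)a$. Thus
\[
(1+\delta)\,G\ge F(y):=\frac{1-x+2y/3}{1+y}.
\]
The function $F$ is monotone on $[0,x]$, so it suffices to check the endpoints. By concavity of the logarithm, $F(0)=1-x\ge1-\log_2(1+x)$. Since $4/3<1/\log2$,
\[
F(x)=1-\frac43\cdot\frac x{1+x}\ge1-\frac43\log(1+x)\ge1-\log_2(1+x).
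\]
This proves \eqref{eq:round}.

In an exceptional call, \eqref{eq:round} fails by at most $1$. The product of the factors $1+x$ over the $h$ calls is $|T|/|W_{t_0}|\le|T|/s$. Summing over the calls proves the lemma.
\end{proof}

\section{Proof of Lemma \ref{lem:off}}\label{app:off}

\begin{proof}
Write $\rho=(1+\delta)r$.

(i) Let $u=|U|$ and $g:=\mu(U)/(2ru)\le1/2$. If $g<\beta u/n$, then $\mu(U)/(\rho u)\le n^{-1/2}$, and so $p_\rho(U)\le1/n$.

Otherwise each of the probabilities $\Pr{W_t\subseteq U}$ is at most $g$, and their sum is $2g\cdot ru$. We can then form $ru$ disjoint groups of balls, one group after another, so that in each group these probabilities sum to a number in $[g,2g)$. A group contains a ball confined to $U$ with probability at least $1-\e^{-g}\ge g/2$. Hence $\pi_r(U)\ge(g/2)^{ru}$. Since $2g\le\lambda/r\le8^{-1/\delta}$,
\[
p_\rho(U)\le(2g)^{(1+\delta)ru}\le(g/4)^{ru}\le2^{-ru}\pi_r(U)\le\pi_r(U)/u.
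\]

(ii) If $r|U_j|$ balls are confined to $U_j$, then $\OPT\ge r$. A ball is confined to at most one of the sets, so (F2) applies.

(iii) Go through the small sets in order of nonincreasing $p_\rho$, and keep each set that is disjoint from those already kept. Since singletons are small, the kept sets $U_1,U_2,\ldots$ partition $V$. For $v\in U_j$ put $q(v):=\max\{1/n,p_\rho(U_j)\}$. Every small set $U$ meets some $U_j$ with $p_\rho(U_j)\ge p_\rho(U)$, so $q$ is a $\rho$-cover. By (i) and (ii), $\|q\|\le1+\sum_j\pi_r(U_j)\le1+x$.
\end{proof}

\section{Balanced Allocation with a Fixed Number of Choices}\label{app:fixed}

With $s$ independent choices, a witness grows by a factor $s$ at each height. Here we show that correlations can reduce this factor to $\gamma:=1+\sqrt{s-1}$, but no further.

In this appendix and the next we use the bounded differences inequality \cite{McD}. Suppose that a function of at most $n$ independent variables changes by at most $2$ when one variable changes. Then it falls $a$ or more below its mean with probability at most $\exp(-a^2/(2n))$.

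\begin{thm}\label{thm:fixed}
Fix $s\ge2$, $\beta\ge1$ and $\kappa\in(0,1)$. Suppose that $n$ balls have independent $\beta$-balanced sets of size $s$, and that $\Pr{W_t=F}\le n^{-1-\kappa}$ for all $t$ and $F$. Then whp
\[
m^*\le\frac{\log\log n}{\log\gamma}+\Oh(1).
\]
For large $n$ divisible by $s-1$ there is such a distribution for which whp $m^*\ge\log\log n/\log\gamma-\Oh(1)$.
\end{thm}

\begin{proof}[Proof of the upper bound]
The \emph{weight} of a set $F$ is $\sum_t\Pr{W_t=F}\le n^{-\kappa}$. Let $w(u,v)$ be the total weight of the sets containing $u$ and $v$. Then $w(u,u)\le\beta s$ and $\sum_vw(u,v)\le\beta s^2$. Put $\tau:=n^{-\kappa/(4s)}$ and $b_0:=\lceil16s/\kappa\rceil$. Call $u$ and $v$ \emph{close} if $\sum_zw(u,z)w(z,v)>\tau^2$. Each bin is close to at most $\beta^2s^4\tau^{-2}$ bins.

\emph{The exploration.} Let $k:=\lceil c_0\beta+\log(4\beta s)+2\rceil$, and suppose that a bin $v$ has load at least $k+h$. We maintain sets of bins $R\subseteq S$, initially $\{v\}$, such that no two distinct bins of $R$ are close. There is one round for each height $i=k+h,\ldots,k+1$. Let $R_0,S_0$ be the sets at the start of a round. In a fixed order, with $R_0$ first, we inspect the ball at height $i$ in each $u\in S_0$. Call it \emph{bad} if its set $F$ satisfies one of the following.
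\begin{itemize}
\item[(B1)] Every bin of $F$ lies in the current $S$ or is close to a bin of the current $R$.
\item[(B2)] We have $u\in R_0$, and $w(z,u')>\tau$ for some $z\in F$ and $u'\in R_0\setminus\{u\}$.
\item[(B3)] We have $u\in R_0$, and $F$ meets the set of an earlier good ball of this round.
\end{itemize}
Otherwise the ball is \emph{good}. For a good ball, we add to $R$ the least bin of $F$ that violates (B1), and we add $F$ to $S$. A bad ball changes nothing. We stop as soon as $|S|\ge\log n$ or $b_0$ balls have been bad.

\emph{Bad sets have little weight.} Consider the sets containing $u$ at any step. Those satisfying (B1) have total weight at most $((1+\beta^2s^4\tau^{-2})\log n)^sn^{-\kappa}=n^{-\kappa/2+o(1)}$. Those satisfying (B2) have weight at most
\[
\sum_{u'\in R_0\setminus\{u\}}\sum_zw(u,z)w(z,u')/\tau\le\tau\log n.
\]
In (B3), the earlier good balls lie in bins of $R_0$ and fail (B2). So each of their bins $z$ has $w(z,u)\le\tau$, and the weight is at most $s\tau\log n$. Altogether the bad sets have weight at most $\tau^{1/2}$.

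\emph{The exploration stops early.} Consider a completed round with $b$ bad balls. Let $K,c$ be the sizes of $S,R$ before it, and $K',c'$ their sizes after it. Then $c'=c+K-b$. The good balls in $R_0$ have disjoint sets of size $s$, and each later good ball supplies a further bin. Hence $K'\ge sc+(K-c)-sb$. The potential $\Phi:=K+\sqrt{s-1}\,c$ therefore satisfies
\[
\Phi'\ge\gamma\Phi-2sb.
\]
It never decreases, and it at least doubles in a round without bad balls. So unless we have stopped, $\Phi\ge2sb_0+1$ after $\Oh(1)$ rounds, and $\Phi\ge\gamma^i$ after $i$ further rounds. Since $\Phi\le\gamma|S|$, the exploration stops within $h=\log\log n/\log\gamma+\Oh(1)$ rounds. Fix this $h$.

\emph{The union bound.} A \emph{transcript} consists of $v$ and the sequence of inspected balls with their sets. Its earlier entries determine the next bin $u$. So the transcripts with $a$ good and $b$ bad balls have total probability at most $n2^{a+b}(\beta s)^a\tau^{b/2}$, where the probability of a transcript is that of its balls having the stated sets.

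By Lemma \ref{lem:mono}, the balls outside the transcript fill $S$ to load $k$. For a fixed transcript this event is independent of the inspected sets. As $|S|>a$, Lemmas \ref{lem:mono} and \ref{lem:key} bound its probability by $(4\beta s)^{-a}\e^{-2|S|}$. When the exploration stops, $\tau^{b/2}\le n^{-2}$ or $\e^{-2|S|}\le n^{-2}$. Summing over $a\ge0$ and $b\le b_0$ gives $\Pr{m^*\ge k+h}=\Oh(1/n)$.
\end{proof}

\begin{proof}[Proof of the lower bound]
Partition $V$ into blocks of size $s-1$. Each ball picks a uniform block together with a uniform bin outside it. These choices are $1$-balanced, and each set has probability $\Oh(n^{-2})$.

Divide the balls into consecutive periods, with $\lfloor n2^{-i}\rfloor$ balls in period $i\ge1$. Call a bin \emph{$i$-full} if it has load at least $i$ after period $i$. Call a block $i$-full if all its bins are. For a large constant $C=C(s)$, define $a_0=b_0=0$ and
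\[
a_i=a_{i-1}+b_{i-1}+Ci,\qquad b_i=b_{i-1}+(s-1)a_{i-1}+Ci.
\]
We claim that whp, as long as $a_i,b_i\le(\log n)/4$, the fractions of $i$-full bins and of $i$-full blocks are at least $\e^{-a_i}$ and $\e^{-b_i}$, respectively.

Condition on the first $i-1$ periods, and assume the claim for $i-1$. An $(i-1)$-full bin becomes $i$-full if some list of period $i$ consists of this bin followed by an $(i-1)$-full block. This has probability $\Omega(2^{-i}\e^{-b_{i-1}})$. An $(i-1)$-full block becomes $i$-full if $s-1$ lists of period $i$ consist of this block followed by an $(i-1)$-full bin. This has probability $\Omega((2^{-i}\e^{-a_{i-1}})^{s-1})$.

For large $C$, the expected numbers of bins and blocks to which this happens are at least twice the claimed numbers, which are $\Omega(n^{3/4})$. By bounded differences, the claim fails at step $i$ with probability $\exp(-\Omega(\sqrt n))$.

Finally, $\Psi_i:=b_i+\sqrt{s-1}\,a_i$ satisfies $\Psi_i=\gamma\Psi_{i-1}+\gamma Ci$, so $\Psi_i=\Oh(\gamma^i)$. The claim therefore applies up to $i=\log\log n/\log\gamma-\Oh(1)$.
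\end{proof}

\section{Lower Bounds}\label{app:lower}

Both bounds hold for every online algorithm, even a randomized one that knows the distribution. In both, the $n$ balls are independent and identically distributed. The first shows that $\epsilon$ cannot be removed from Theorem \ref{thm:main}.

\begin{prop}
For large even $n$ there is a $1$-balanced distribution on which every online algorithm has maximum load at least $\OPT+\Omega(\log n/(\log\log n)^2)$ with probability $1-o(1)$.
\end{prop}
\begin{proof}
Define $\rho$ by $2\rho\log(\rho/\e)=\log n$, and split the bins into pairs. With probability $\e/\rho$ a ball picks a single uniform bin. Otherwise it picks a uniform pair.

The optimum is at most $r$ if no bin is picked alone more than $r$ times and no pair confines more than $2r$ balls. For $r=\lceil\rho\rceil+1$, each of these conditions fails with probability at most $(\e/\rho)^{2r}=o(1/n)$. So $\OPT\le\rho+2$ with probability $1-o(1)$.

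Put $a=\lceil\rho/3\rceil$ and $b=\lceil2\rho/3+\rho/(50\log\rho)\rceil$. Let $p_1$ be the probability that a given pair confines exactly $2a$ of the first $n/2$ balls. Let $p_2$ be the probability that a given bin is picked alone by exactly $b$ of the last $n/2$ balls. By Stirling's formula, $p_1=n^{-1/3+o(1)}$ and
\begin{align*}
\log\frac1{p_1p_2}&=2a\log\frac{2a}\e+b\log\frac{2\rho b}{\e^2}+\Oh(\log\rho)\\
&=\log n+\Bigl(\frac23\log\frac89+\frac1{25}+o(1)\Bigr)\rho\le\log n-0.03\rho.
\end{align*}
By bounded differences, with probability $1-o(1)$ at least $np_1/4$ pairs confine $2a$ balls in the first half. Each of them then has a bin of load at least $a$, and these bins are determined independently of the second half. As $np_1p_2\to\infty$, (F2) shows that with probability $1-o(1)$ one of them is picked alone at least $b$ more times. Its load is then at least $\rho+\rho/(50\log\rho)$.
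\end{proof}

The second bound shows that an additive guarantee is impossible without balance.

\begin{prop}
For large $n$ there is a distribution on subsets of at most $2n$ bins such that, with probability $1-o(1)$, $\OPT=\Oh(\sqrt{\log n})$, while any given online algorithm has maximum load $\Omega(\sqrt{\log n}\,\log\log n)$.
\end{prop}
\begin{proof}
Put $\rho=\lceil\sqrt{\log n}\rceil$, $J=\lfloor(\log\log n)/10\rfloor$ and $r_i=(\log n)^{-4^i}$. Take $n$ \emph{ordinary} bins and disjoint sets $H_1,\ldots,H_J$ of further bins, where $|H_i|=\lceil nr_i^{3\rho}\rceil=n^{1-o(1)}$. For $1\le i\le J$, a ball has \emph{class} $i$ with probability $r_i$. It then picks a uniform ordinary bin $u$, and its set is $\{u\}\cup H_i$. Every other ball may use all ordinary bins.

Offline, let each ordinary bin keep the $4\rho$ balls of largest class that picked it, or all of them if there are fewer. Send the others to their sets $H_i$. The expected number sent to $H_i$ is at most $nr_i(2r_i)^{4\rho}\le r_i|H_i|$. By Markov's inequality, with probability $1-o(1)$ they fit with one ball per bin, for all $i$. The balls without a class add at most $1$ to each ordinary bin. So $\OPT\le4\rho+1$.

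For an online algorithm, take $J$ consecutive periods of $\lfloor n/J\rfloor$ balls. Let $A_i$ be the set of ordinary bins with load at least $i\rho$ after period $i$. We claim that with probability $1-o(1)$, either some bin reaches load $J\rho$, or $|A_i|\ge nr_i^{2\rho}$ for all $0\le i\le J$. In both cases the maximum load is at least $J\rho$.

Suppose that $|A_{i-1}|\ge nr_{i-1}^{2\rho}=nr_i^{\rho/2}$. A given bin is picked by at least $\rho$ balls of class $i$ in period $i$ with probability at least $(r_i/(4J\rho))^\rho\ge r_i^{5\rho/4}$. By bounded differences, this happens to at least $nr_i^{7\rho/4}/2$ bins of $A_{i-1}$, except with probability $\exp(-n^{1-o(1)})$. If no bin reaches load $J\rho$, then at most $J\rho|H_i|$ balls go to $H_i$. Therefore
\[
|A_i|\ge\tfrac12nr_i^{7\rho/4}-J\rho|H_i|\ge nr_i^{2\rho},
\]
which proves the claim by induction.
\end{proof}

\end{document}
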